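# A short proof of the Podolskij–Wunderlich central limit theorem, and a necessary correction to its statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** Podolskij and Wunderlich [PW] state a functional central limit theorem for time-integrated fluctuations of McKean–Vlasov particle systems with unbounded coefficients. We give a short proof based on one differential inequality, a Neumann series and Parseval's identity. One of their hypotheses has a supremum outside the expectation on one side and inside it on the other. We prove the theorem under both consistent readings, with the original growth, moment and smoothness assumptions. We also show by a counterexample that the literal, mixed reading makes the theorem false.

## 1. Setting and results

### 1.1 Notation and hypotheses

Fix $p\ge2$, $\alpha\in(0,1)$ and $T>0$. The particles solve
$$dX^i_t=b(X^i_t,\mu^N_t)\,dt+a(X^i_t,\mu^N_t)\,dW^i_t,\qquad \mu^N_t=\frac1N\sum_{i=1}^N\delta_{X^i_t},$$
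with independent initial values of law $\mu_0$. Let $\mu_t$ be the law of the McKean–Vlasov limit, and put
$$\eta_t=\mu^N_t-\mu_t,\qquad \beta_t=b(\cdot,\mu_t),\qquad \sigma_t=a(\cdot,\mu_t).$$
Primes denote derivatives in $x$.

Let $w(x)=(1+x^2)^{1/2}$. Let $\mathcal C^\gamma$ be the weighted Hölder space with norm $\|f\|_\gamma=\|f/w^p\|_{C_b^\gamma}$. Throughout, $\sup_h$ runs over $\|h\|_{2+\alpha}\le1$, and $\|\ell\|_*=\sup_h|\ell(h)|$. Let $\mathscr A_r$ be the Banach space of $u\in C^{1,2}([0,r]\times\mathbb R)$ with
$$\sup_t\|u_t\|_{2+\alpha}+\sup|\partial_tu|/w^{p+2}<\infty .$$

Put $L_\nu h=b(\cdot,\nu)h'+\frac12a(\cdot,\nu)^2h''$ and $L_t=L_{\mu_t}$. Define
$$D_t(h)=\langle (L_{\mu^N_t}-L_t)h,\mu^N_t\rangle .$$
For $K>0$, let $\tau$ be the first time that $\langle|x|^{2p+2},\mu_t^N\rangle$ exceeds $K$. Write
$$\mathbb E_t[\,\cdot\,]=\mathbb E[\,\cdot\,\mathbf 1_{t\le\tau}],\qquad y_N(t)=\mathbb E_t\sup_h\langle h,\eta_t\rangle^2=\mathbb E_t\|\eta_t\|_*^2 .$$

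The hypotheses of [PW] are as follows.

**(M1)** $a$ and $b$ are Lipschitz in $(x,\nu)$ for $|\cdot|+\mathcal W_p$, and $a^2\ge\lambda_0>0$.

**(M2)** $\mu_0$ has a finite moment of order $2p+3$.

**(M3)** The $x$-derivatives of $\beta,\sigma$ of orders $1,2,3$ are bounded and jointly continuous. Also $\beta_t,\sigma_t^2$ are locally $C^{3+\alpha}$, uniformly in $t$.

**(R1)** $a$ and $b$ have two linear functional derivatives, square integrable as in [PW], along the segments $\mu_t+\lambda\eta_t$, $0\le\lambda\le1$.

As in [PW], it is part of the setting that $F_h(\nu)=\langle L_\nu h,\nu\rangle$ is twice differentiable along these segments. Its first derivative at $\mu_t$ is $(L_t+\mathcal K_t)h$, where
$$\mathcal K_th(x)=\int\Big[D_\nu b(y,\mu_t)(x)\,h'(y)+\tfrac12D_\nu (a^2)(y,\mu_t)(x)\,h''(y)\Big]\mu_t(dy).$$
With $Q_{t,\lambda}(h)=\langle D_{\nu\nu}F_h(\mu_t+\lambda\eta_t),\eta_t^{\otimes2}\rangle$, Taylor's formula reads
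$$R_t(h):=D_t(h)-\langle\mathcal K_th,\eta_t\rangle=\int_0^1(1-\lambda)Q_{t,\lambda}(h)\,d\lambda. \tag{1}$$

**(R2)** For some $\theta=\alpha+\varepsilon\in(\alpha,1)$, the map $u\mapsto(\mathcal K_tu_t)/w^{p-1}$ is bounded from $\mathscr A_T$ to $C_b^{\theta/2,\theta}([0,T]\times\mathbb R)$.

**(A1)** For every $K$ there is $C$ with $\sup_h\mathbb E_tD_t(h)^2\le C\,y_N(t)$ for all $t$ and $N$.

**(A2)** For every $K$ there are $c_N=o(N^{-1/2})$ and $C_N=o(N^{1/2})$ such that, for large $N$ and all $t,\lambda$,
$$\sup_h\mathbb E_t|Q_{t,\lambda}(h)|\le c_N+C_N\,y_N(t).$$

In [PW], (A1) and (A2) are written for time-dependent test functions. This is equivalent, because only the value at time $t$ enters.

### 1.2 Results

In (A1), the supremum is outside the expectation on the left and inside it on the right. The proof of [PW, Proposition 4.3] identifies the two positions. It bounds $\mathbb E_t\langle h,\eta_t\rangle^2$ for each $h$ and then asserts the same bound for $y_N(t)$ "by monotone convergence". That step is invalid. There are two consistent readings.

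- **Inside.** In (A1), replace $\sup_h\mathbb E_tD_t(h)^2$ by $\mathbb E_t\sup_hD_t(h)^2$, and change nothing else. This is what [PW, §6.2] actually verifies for its example, by a pathwise bound.
- **Outside.** In (A1) and (A2), replace $y_N(t)$ by $\tilde y_N(t)=\sup_h\mathbb E_t\langle h,\eta_t\rangle^2$. This is the quantity that the argument of [PW] estimates.

**Theorem 1.** *Assume (M1)–(M3), (R1), (R2), and (A1), (A2) in either reading. Let $\phi\in\mathscr A_T$. For each $r\in(0,T]$ there is a unique $u^r\in\mathscr A_r$ with*
$$(\partial_t+L_t+\mathcal K_t)u^r_t=-\phi_t,\qquad u^r_r=0. \tag{2}$$
*The processes $\Psi^N_r=\sqrt N\int_0^r\langle\phi_s,\eta_s\rangle\,ds$ converge in law in $C[0,T]$ to a centred Gaussian process $Z$ with*
$$\operatorname{Cov}(Z_t,Z_r)=\operatorname{Cov}_{\mu_0}(u^t_0,u^r_0)+\int_0^{t\wedge r}\big\langle\sigma_s^2\,(u^t_s)'(u^r_s)',\mu_s\big\rangle\,ds. \tag{3}$$
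*The same holds under the printed hypotheses whenever the bound $y_N\le C_K/N$, asserted in [PW, Proposition 4.3], is true.*

This is the full conclusion of the main theorem [PW, Theorem 4.7]. The extra assumption there that $\phi$ is Hölder in time is not needed. We do not prove the literal printed statement, because it is false.

**Theorem 2.** *For $p=2$ there is a model satisfying all the hypotheses exactly as printed, for which $\Psi^N_T$ with $\phi(t,x)=x$ does not converge to a centred law.*

Sections 2–5 prove Theorem 1. Section 6 proves Theorem 2 and is not needed for Theorem 1.

### 1.3 Previous work and what is new

Fluctuation theorems for McKean–Vlasov systems under stronger boundedness assumptions include those of Hitsuda–Mitoma [HM], Fernandez–Méléard [FM] and Jourdain–Tse [JT]. In the present generality, the only argument I know is that of [PW]. We keep its stopping time and its use of equation (2). We use none of its lemmas.

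| Step | [PW] | This paper |
|---|---|---|
| Regularity | Optimal Schauder theorem of [Lo], after conjugation | One differential inequality, and interpolation |
| Equation (2) | Uniqueness lemma, a priori estimates, compact embedding, Schaefer's theorem | Neumann series |
| Fluctuation bound | Exchange of supremum and expectation | Parseval's identity |
| Limit of the bracket | Coupling and Fournier–Guillin rates | Consequence of the fluctuation bound |
| Gaussian limit | Rebolledo's theorem | One exponential martingale |

Lemma 3 is Bernstein's classical method; see [Lo, AL] for estimates of this type. Summing over a basis of a weighted Sobolev space is the method of [FM]. Mild formulations for empirical measures are used, for example, in [BC]. The exponential martingale argument is classical.

What is new is this short route, the counterexample, and the energy identity in Lemma 5, which makes $2p+3$ moments suffice.

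### 1.4 Standard facts

Constants $C,c>0$ may depend on $K$, but not on $N$ or on times. Let $P_{s,t}$ be the transition operators of the ordinary diffusion with generator $L_t$. Let $C^k_{\rm pol}$ consist of the $C^k$ functions whose derivatives up to order $k$ grow at most polynomially.

**Moments.** For $q\ge p$, (M1) and Jensen's inequality give $|a|^q+|b|^q\le C(w^q+\langle w^q,\nu\rangle)$. The Burkholder–Davis–Gundy inequality, averaging over particles, and Gronwall's lemma then give
$$\sup_N\mathbb E\sup_{t\le T}\langle w^{2p+3},\mu^N_t+\mu_t\rangle<\infty,\qquad P_{s,t}w^q\le C_qw^q. \tag{4}$$
In particular, $\sup_N\mathbb P(\tau\le T)\to0$ as $K\to\infty$.

**Kolmogorov's equation** [Fr, Ch. 5; Ku]. Suppose that the coefficients are continuous and have bounded continuous $x$-derivatives of orders $1,\dots,k$, where $k\ge2$. If $f\in C^k_{\rm pol}$, then $v_s=P_{s,t}f$ has jointly continuous, polynomially bounded $x$-derivatives up to order $k$, and $(\partial_s+L_s)v=0$.

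**Interpolation** [Lu, Ch. 1]. Suppose that an operator has norm at most $A$ both from $C_b^i$ to $C_b^k$ and from $C_b^{i+1}$ to $C_b^{k+1}$. Then it has norm at most $CA$ from $C_b^{i+\gamma}$ to $C_b^{k+\gamma}$, for $0<\gamma<1$. Also, Hölder norms are log-convex in the exponent, up to constants. Division by $w^p$ transfers both facts to $\mathcal C^\gamma$.

## 2. One differential inequality

Write $\Gamma_kf=\sum_{j=0}^k(f^{(j)})^2$.

**Lemma 3.** *For $f\in C^k_{\rm pol}$ and $s<t$, pointwise in $x$,*
$$\Gamma_kP_{s,t}f\le C\,P_{s,t}\Gamma_kf\quad(k\le3),\qquad \Gamma_{k+1}P_{s,t}f\le\frac C{t-s}\,P_{s,t}\Gamma_kf\quad(k\le2).$$

*Proof.* First let $f\in C_c^\infty$, and suppose that all $x$-derivatives of $\beta,\sigma$ of positive order are bounded and continuous. Put $v_s=P_{s,t}f$ and $\Lambda=\sum_{j=1}^{k+1}(v^{(j)})^2$.

By (M3) and ellipticity, $|\beta^{(i)}|+|(\sigma^2)^{(i)}|\le C|\sigma|$ for $1\le i\le3$. Differentiating Kolmogorov's equation $j\le k$ times therefore gives $|(\partial_s+L_s)v^{(j)}|\le C|\sigma|\Lambda^{1/2}$. By Young's inequality,
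$$(\partial_s+L_s)\Gamma_kv=\sigma^2\Lambda+2\sum_{j\le k}v^{(j)}(\partial_s+L_s)v^{(j)}\ \ge\ \frac{\lambda_0}2\Gamma_{k+1}v-C\,\Gamma_kv .$$
Itô's formula for $e^{Cr}\Gamma_kv_r$ along the diffusion yields
$$\Gamma_kv_s+\int_s^tP_{s,r}\Gamma_{k+1}v_r\,dr\le C\,P_{s,t}\Gamma_kf .$$
This contains the first inequality. For $k\le2$, the same argument at order $k+1$ on $[s,r]$ bounds the integrand below by $c\,\Gamma_{k+1}v_s$. This gives the second inequality.

For general coefficients, mollify $\beta$ and $\sigma$ in $x$. Since $\sigma$ has constant sign, the constants are uniform. The functions $P_{s,t}f$ and $P_{s,t}\Gamma_kf$ converge boundedly and pointwise. The first three derivatives of $P_{s,t}f$ stay bounded, so they converge weakly in $L^2_{\rm loc}$. The inequalities survive by lower semicontinuity.

Finally, approximate a general $f$ by $C_c^\infty$ functions in $C^k_{\rm loc}$, with a common polynomial bound, and apply the inequalities to differences. ∎

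By (4), Lemma 3 and $P_{s,t}=P_{s,r}P_{r,t}$, the operator $P_{s,t}:\mathcal C^i\to\mathcal C^k$ has norm at most $C(t-s)^{-(k-i)/2}$ for integers $0\le i\le k\le3$. By interpolation, it is uniformly bounded on $\mathcal C^\theta$ and on $\mathcal C^{2+\alpha}$, and has norm at most $C/(t-s)$ from $\mathcal C^\theta$ to $\mathcal C^{2+\theta}$. Since $\|g\|_{2+\alpha}\le C\|g\|_\theta^{\varepsilon/2}\|g\|_{2+\theta}^{1-\varepsilon/2}$, we obtain
$$\|P_{s,t}f\|_{2+\alpha}\le C\|f\|_{2+\alpha},\qquad \|P_{s,t}f\|_{2+\alpha}\le C(t-s)^{\varepsilon/2-1}\|f\|_\theta. \tag{5}$$
The singularity is integrable, which is why no Schauder theory is needed.

## 3. The backward equation

Let $f$ be jointly continuous with $\sup_t\|f_t\|_\theta<\infty$, and put
$$(\mathcal Gf)_s=\int_s^rP_{s,t}f_t\,dt .$$
This function is jointly continuous and, by (5), bounded in $\mathcal C^{2+\alpha}$. By Arzelà–Ascoli, its first two $x$-derivatives are jointly continuous too.

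Kolmogorov's equation gives $P_{s,t}f_t=f_t+\int_s^tL_zP_{z,t}f_t\,dz$. Indeed, apply it to $P_{t',t}f_t$ and let $t'\uparrow t$, using (5). By Fubini's theorem,
$$(\mathcal Gf)_s=\int_s^r\big(f_z+L_z(\mathcal Gf)_z\big)\,dz .$$
Thus $u=\mathcal Gf$ solves $(\partial_t+L_t)u=-f$ with $u_r=0$, and $\|u\|_{\mathscr A_r}\le C\sup_t\|f_t\|_\theta$. By Itô's formula it is the only solution in $\mathscr A_r$.

Any $u\in\mathscr A_r$ with $u_r=0$ extends to $\mathscr A_T$ by $u_t=-u_{r\exp(1-t/r)}$ for $t>r$. So $\mathcal Ku$ is jointly continuous, by (R2). Applied to time-independent functions, (R2) also gives $\|\mathcal K_th\|_\theta\le C\|h\|_{2+\alpha}$. Hence (2) is equivalent to
$$u=\mathcal G\phi+\mathcal G\mathcal Ku .$$
In the norm $|u|_\kappa=\sup_te^{\kappa t}\|u_t\|_{2+\alpha}$, estimate (5) gives
$$|\mathcal G\mathcal Ku|_\kappa\le C|u|_\kappa\int_0^\infty e^{-\kappa z}z^{\varepsilon/2-1}\,dz\le\tfrac12|u|_\kappa$$
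for large $\kappa$. Also $\|\mathcal G\mathcal Ku\|_{\mathscr A_r}\le C|u|_\kappa$. Therefore
$$u^r=\sum_{n\ge0}(\mathcal G\mathcal K)^n\mathcal G\phi$$
converges in $\mathscr A_r$ and is the unique solution of (2).

## 4. The fluctuation bound

For $u\in\mathscr A_t$, Itô's formula for the particles and for the limit process gives
$$\langle u_t,\eta_t\rangle=\langle u_0,\eta_0\rangle+M_t(u)+\int_0^t\big[\langle(\partial_s+L_s)u_s,\eta_s\rangle+D_s(u_s)\big]\,ds, \tag{6}$$
where
$$M_t(u)=\frac1N\sum_i\int_0^ta(X^i_s,\mu^N_s)\,u_s'(X^i_s)\,dW^i_s .$$
Define a linear functional $S_t$, path by path, by
$$\langle g,\eta_t\rangle=S_t(g)+\int_0^tD_s(P_{s,t}g)\,ds. \tag{7}$$
For $g\in\mathcal C^{2+\alpha}$ and $v_s=P_{s,t}g$, identity (6) says that $S_t(g)=\langle v_0,\eta_0\rangle+M_t(v)$ almost surely.

**Lemma 5.** *Under (M1)–(M3) alone, $\mathbb E_t\|S_t\|_*^2\le C/N$.*

*Proof.* Let $H$ be the weighted Sobolev space with $\|g\|_H^2=\int w^{-2p-2}\,\Gamma_2g\,dx$. Since $w^{-2}$ is integrable, $\|g\|_H\le C\|g\|_{2+\alpha}$.

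Choose an orthonormal basis $(e_n)$ of $H$ in $C_c^\infty$. Sobolev's inequality on $[x,x+1]$ gives $\Gamma_1g\le Cw^{2p+2}\|g\|_H^2$. By Parseval's identity, $\sum_n\Gamma_1e_n\le Cw^{2p+2}$. For $v^n_s=P_{s,t}e_n$, Lemma 3 and (4) now give
$$\sum_n(v^n_s)^2\le Cw^{2p+2},\qquad\sum_n\Gamma_2v^n_s\le\frac{Cw^{2p+2}}{t-s}. \tag{8}$$

For $s<\tau$ we have $\mathcal W_p(\mu^N_s,\mu_s)\le C$. By (M1), both $b(\cdot,\mu_s^N)-\beta_s$ and $a(\cdot,\mu_s^N)-\sigma_s$ are then bounded, so
$$|(L_{\mu^N_s}-L_s)h|\le Cw\,(\Gamma_2h)^{1/2}. \tag{9}$$
In particular, $|D_s(P_{s,t}g)|\le C(t-s)^{-1/2}\|g\|_H$ by Lemma 3. So on $\{t\le\tau\}$ the functional $S_t$ is continuous on $H$, and
$$\|S_t\|_*^2\le C\sum_nS_t(e_n)^2 .$$

Let $v=v^n$ and $\zeta=t\wedge\tau$. The initial values are independent, and so are the Brownian motions. Hence
$$\begin{aligned}N\,\mathbb E_tS_t(e_n)^2&\le N\,\mathbb E\big(\langle v_0,\eta_0\rangle+M_\zeta(v)\big)^2\\&\le\langle v_0^2,\mu_0\rangle+\mathbb E\int_0^\zeta\big\langle a(\cdot,\mu^N_s)^2(v_s')^2,\mu^N_s\big\rangle\,ds\\&=\mathbb E\langle v_\zeta^2,\mu^N_\zeta\rangle-2\,\mathbb E\int_0^\zeta\big\langle v_s\,(L_{\mu^N_s}-L_s)v_s,\mu^N_s\big\rangle\,ds .\end{aligned}$$
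The last line is Itô's formula for $v^2$. It replaces the two powers of $w$ in $a^2$ by the single power in (9).

Sum over $n$, using Cauchy–Schwarz, (8) and (9). By (4),
$$N\,\mathbb E_t\|S_t\|_*^2\le C\Big(1+\int_0^t\frac{ds}{\sqrt{t-s}}\Big)\,\mathbb E\sup_s\langle w^{2p+3},\mu^N_s\rangle\le C.\qquad∎$$

In the inside reading, square (7), take $\sup_g$, and then take $\mathbb E_t$. Lemma 5, (5) and (A1) give
$$y_N(t)\le\frac CN+C\int_0^ty_N(s)\,ds .$$
In the outside reading, take $\mathbb E_t$ first and $\sup_g$ second. This gives the same inequality for $\tilde y_N$.

Both functions are bounded, by (4). Gronwall's lemma therefore gives $y_N\le C/N$ or $\tilde y_N\le C/N$, respectively. In either case, (1) and (A2) yield, uniformly in $t$,
$$\sup_h\mathbb E_t\langle h,\eta_t\rangle^2\le\frac CN,\qquad\sup_h\mathbb E_t|R_t(h)|=o(N^{-1/2}). \tag{10}$$
The printed hypotheses also give (10) whenever $y_N\le C_K/N$. We make no further use of (A1) or (A2).

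## 5. The Gaussian limit

**Tightness.** By (10),
$$\mathbb E\Big[\mathbf 1_{\tau\ge T}\int_0^T|\partial_r\Psi^N_r|^2\,dr\Big]\le C .$$
Since $K$ is arbitrary and $\Psi_0^N=0$, the sequence $\Psi^N$ is bounded in probability in $H^1(0,T)$. Bounded sets of that space are relatively compact in $C[0,T]$.

**Linearisation.** Fix times $r_l>0$ and real numbers $z_l$, finitely many. Set $u^r_t=0$ for $t>r$, and let $u=\sum_lz_lu^{r_l}$. Apply (6) to each $u^{r_l}$ on $[0,r_l]$, and use (1) and (2):
$$\sum_lz_l\Psi^N_{r_l}=I_N+\widehat M_T+\sqrt N\int_0^TR_s(u_s)\,ds .$$
Here $I_N=\sqrt N\langle u_0,\eta_0\rangle$ and $\widehat M=\sqrt N\,M(u)$. The last term tends to $0$ in probability, by (10) and because $K$ is arbitrary.

**The bracket.** We have
$$\langle\widehat M\rangle_T=\int_0^T\big\langle a(\cdot,\mu^N_s)^2(u'_s)^2,\mu^N_s\big\rangle\,ds .$$
By (10), $\mu^N_s\to\mu_s$ weakly in probability for each $s$. By (4), this convergence also holds in $\mathcal W_{2p+2}$.

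The integrand is a $\mathcal W_{2p+2}$-continuous function of $\mu^N_s$. It is at most $C\langle w^{2p+2},\mu^N_s\rangle$, which is uniformly integrable by (4). Hence
$$\langle\widehat M\rangle_T\to V:=\int_0^T\langle\sigma_s^2(u_s')^2,\mu_s\rangle\,ds\quad\text{in }L^1 .$$

**Characteristic functions.** Let $\zeta=T\wedge\inf\{t:\langle\widehat M\rangle_t\ge V+1\}$. Stopped at $\zeta$, the process $\exp(i\widehat M+\frac12\langle\widehat M\rangle)$ is a bounded martingale. Since $I_N$ is $\mathcal F_0$-measurable, the classical central limit theorem gives
$$\mathbb E\exp\big(iI_N+i\widehat M_\zeta+\tfrac12\langle\widehat M\rangle_\zeta\big)=\mathbb E\,e^{iI_N}\to\exp\big(-\tfrac12\operatorname{Var}_{\mu_0}u_0\big).$$
Now $\mathbb P(\zeta=T)\to1$, and $\langle\widehat M\rangle_\zeta$ is bounded and tends to $V$ in probability. Therefore
$$\mathbb E\exp\Big(i\sum_lz_l\Psi^N_{r_l}\Big)\to\exp\big(-\tfrac12\operatorname{Var}_{\mu_0}u_0-\tfrac12V\big).$$
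This identifies the finite-dimensional limits as centred Gaussian with covariance (3). With tightness, it proves Theorem 1. ∎

## 6. The literal statement is false

We prove Theorem 2 by perturbing independent Ornstein–Uhlenbeck particles. The perturbation acts at $n$ distant sites, with orthogonal random coefficients of size $n^{-3/4}$. In units of $N^{-1/2}$, each fixed test function sees at most $n^{-1/4}$, whereas $\|\cdot\|_*$ sees $n^{1/4}$. So (A1) holds although $Ny_N$ is unbounded. Then (A2) tolerates a further term that biases the mean.

### Step 1. Construction

Take $p=2$, $T=1/10$, $a=\sqrt2$ and $b(x,\nu)=-x+B(x,\nu)$, with $B$ defined below.

Let $\rho_0$ be large, $\rho_{j+1}=e^{\rho_j}$ and $m_j=e^{-\rho_j}$. For $j\ge0$ and $2^j\le k<2^{j+1}$, put
$$x_k=4^k\rho_j,\qquad q_k=m_j .$$
Then $x_{k+1}\ge4x_k$. The numbers $2^j$, $x_k$ and $1/q_k$, for $1\le k<2^j$, are all at most $\rho_j$. Each sum $\sum_kq_kx_k^r$ is finite and tends to $0$ as $\rho_0\to\infty$.

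Let $\mu_0$ have mass $q_k$ at each of $\pm x_k$. Put its remaining mass symmetrically on the nodes of the eight-point Gauss–Hermite rule for $N(0,1)$, so that its moments of orders $0,2,4,6$ are $1,1,3,15$. This is a Vandermonde system for four weights. For large $\rho_0$ its solution is close to the quadrature weights, and hence positive.

Let $\bar X^i_t=e^{-t}X^i_0+U^i_t$, where $U^i_t=\sqrt2\int_0^te^{s-t}dW^i_s$. Let $\mu_t$ be the law of $\bar X^i_t$. It is symmetric, and its sixth moment equals $15$ for all $t$.

Choose smooth $[0,1]$-valued functions as follows:

- $\chi$ is supported in $(1/2,2)$ and equals $1$ on $[0.8,1.2]$;
- $\psi$ equals $1$ on $(-\infty,1/4]$ and $0$ on $[1/2,\infty)$;
- $f_0\not\equiv0$ is even and supported in a small interval about $0$ containing no atom of $\mu_0$.

For $k\ge1$ define
$$f_k(x)=\frac{\chi(|x|/x_k)}{q_kx_k^2},\qquad Y_k^\pm(\nu)=\frac1{q_k}\int\chi(\pm x/x_k)^2\,\nu(dx).$$
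The *windows* $\pm(x_k/2,2x_k)$ are disjoint. Gaussian tail bounds show that, for large $\rho_0$, each has $\mu_t$-mass at most $2q_k$, and that
$$\tfrac34\le Y_k^+(\mu_t)=Y_k^-(\mu_t)\le2. \tag{11}$$

For $j\ge1$ and $n=2^j$, put
$$d_{j,0}=\psi(4Y_n^+),\qquad d_{j,k}=n^{-3/4}\big(\psi(4Y^+_{n+k})-\psi(4Y^-_{n+k})\big)\quad(1\le k<n),$$
$$\Pi_j=\prod_{1\le k<n}\big(1-\psi(Y^+_k)\big)\big(1-\psi(Y^-_k)\big).$$
Finally, let
$$B=\sum_{j\ge1}B_j,\qquad B_j(x,\nu)=\sqrt{m_j}\;\Pi_j(\nu)\sum_{k=0}^{n-1}d_{j,k}(\nu)f_k(x).$$

### Step 2. (M1)–(M3), (R1) and (R2) hold

We have $|B_j|+|\partial_xB_j|\le C\rho_j\sqrt{m_j}$, so $|B|\le1$ for large $\rho_0$. The function $\sqrt{Y_k^\pm}$ is $\mathcal W_2$-Lipschitz with constant $C/(x_k\sqrt{q_k})$. Hence the Lipschitz constant of $B_j$ in $\nu$ is at most
$$C\rho_j\sqrt{m_j}\sum_{1\le k<2n}\frac1{x_k\sqrt{q_k}}\le C\rho_j^{3/2}\sqrt{m_j}+C4^{-n},$$
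which is summable in $j$. By (11), $B(\cdot,\mu_t)=0$. So $\mu_t$ is the McKean–Vlasov law, and (M1)–(M3) hold.

Consider any segment of probability measures starting at any $\nu$.

- If some $Y_k^\pm(\nu)<1/4$, then $\Pi_j=0$ on an initial part of the segment, for all $j$ with $2^j>k$.
- Otherwise all $Y_k^\pm\ge1/8$ on the first half of the segment, and $B=0$ there.

So along segments, $B$ is locally a smooth function of finitely many bounded linear statistics. This gives (R1). It also gives $\mathcal K=0$, and hence (R2).

Put $\nu_\lambda=\mu_t+\lambda\eta_t$ and $\Phi_t(h,\lambda)=\langle B(\cdot,\nu_\lambda)h',\nu_\lambda\rangle$. Then
$$D_t(h)=\Phi_t(h,1),\qquad Q_{t,\lambda}(h)=\partial_\lambda^2\Phi_t(h,\lambda).$$
Each function $\psi(Y(\nu_\lambda))$ or $\psi(4Y(\nu_\lambda))$ vanishes identically unless $Y(\mu^N_t)<1/2$. In that case $|\partial_\lambda Y(\nu_\lambda)|\le2$, by (11). Thus, for $l\le2$,
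$$|\partial^l_\lambda B_j(x,\nu_\lambda)|\le C\rho_j^3\sqrt{m_j},\qquad\sup_h|\partial_\lambda^l\Phi_t(h,\lambda)|\le C\langle w^2,\mu_t+\mu^N_t\rangle. \tag{12}$$

### Step 3. An expansion

For large $N$, define $j$ by $m_j^{-1/2}\le N<m_{j+1}^{-1/2}$. Write $m=m_j$ and $n=2^j$. Then $n\to\infty$ and $\rho_j\le2\log N$.

Let $d_k(t,\lambda)$ be $d_{j,k}$ with each $Y$ replaced by $(1-\lambda)Y(\mu_t)+\lambda Y(\mu^N_0)$. Its randomness comes only from the initial numbers of particles at $\pm x_{n+k}$. The variable $d_k:=d_k(t,1)$ does not depend on $t$.

We claim that for $l\in\{0,2\}$, uniformly in $t,\lambda$ and in $h$ with $|h'|+|h''|\le Cw^5$,
$$\partial^l_\lambda\Phi_t(h,\lambda)=\sqrt m\sum_{k=0}^{n-1}\partial_\lambda^ld_k(t,\lambda)\,\langle f_kh',\mu_t\rangle+O_{L^2}(N^{-2/3}). \tag{13}$$

All moments are bounded, so we may discard events of probability smaller than every power of $1/N$. Let $\ell_N$ denote a power of $\log N$ that may change from line to line.

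By (12), the terms $B_i$ with $i>j$ contribute $O_{L^2}(\ell_N/N)$.

Next, $|X^i-\bar X^i|\le1$. So a particle starting at $\pm x_k$ keeps $\chi(\pm X^i_t/x_k)=1$ if $1+\sup|U^i|\le x_k/10$. These conditions are independent over $i$, are independent of the initial values, and have probability at least $3/4$. Chernoff's bound gives
$$\mathbb P\big(\inf_tY_k^\pm(\mu^N_t)<1/2\big)\le e^{-cNq_k}. \tag{14}$$
For $k<n$ we have $q_k\ge1/(2\log N)$. We may therefore assume that $\Pi_j=1$, and that $B_i=0$ for $i<j$, along all the segments $\nu_\lambda$.

If $Nm\ge\log^2N$, then (14) also lets us assume that $B_j$ and all $d_k(t,\lambda)$ vanish. This proves (13) in that case.

If $Nm<\log^2N$, then $\rho_j\ge\frac12\log N$. We may then assume that $1+\sup|U^i|\le\rho_j/10$ for all $i$. It follows that $Y^\pm_{n+k}(\mu^N_t)=Y^\pm_{n+k}(\mu^N_0)$ for all $t$ and $0\le k<n$. The remaining error in (13) is at most
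$$C\sqrt m\sum_{k<n}|\langle f_kh',\eta_t\rangle| .$$
The functions $f_kh'$ are bounded and Lipschitz with constants at most $\ell_N$. Moreover, in both cases and outside the discarded events,
$$\max_i\sup_t|X^i_t-\bar X^i_t|\le T\sup_{t,x}|B(x,\mu^N_t)|\le\ell_NN^{-1/2}. \tag{15}$$
Comparing with the independent $\bar X^i$ gives $\|\langle f_kh',\eta_t\rangle\|_{L^2}\le\ell_NN^{-1/2}$. Since $n\sqrt m\le\ell_NN^{-1/2}$, this proves (13).

For $k\ge1$, exchanging the initial counts at $x_{n+k}$ and $-x_{n+k}$ preserves the joint law of the counts. It changes the sign of $d_k(t,\lambda)$ and fixes the other coefficients. Hence the variables $\partial^l_\lambda d_k(t,\lambda)$, $k\ge1$, are centred and orthogonal.

They are bounded by $Cn^{-3/4}$ and, by (14), each is nonzero with probability at most $2e^{-cNm}$. The same holds for $k=0$ with the bound $C$. Also $\sup_h|\langle f_kh',\mu_t\rangle|\le C$, by the bound on the mass of the windows. So (13) gives
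$$\sup_h\sqrt N\,\|\partial_\lambda^l\Phi_t(h,\lambda)\|_{L^2}\le C\sqrt{Nm}\,e^{-cNm}\big(\langle f_0,\mu_t\rangle+n^{-1/4}\big)+o(1). \tag{16}$$

### Step 4. An event of positive probability

Let $\Omega_N$ be the event that $\langle x^2,\eta_t\rangle$ and $\langle x^6,\eta_t\rangle$ are both less than $-N^{-1/2}$ for all $t\le T$. We claim that
$$\liminf_N\mathbb P(\Omega_N)>0. \tag{17}$$

For even $h$ we have $\langle f_kh',\mu_t\rangle=0$ by symmetry. So (13) gives $\sqrt ND_t(h)\to0$ in $L^2$, uniformly in $t$, when $h$ is the Hermite polynomial of degree $r\in\{2,4,6\}$.

Let $\Delta_t=N^{-1/2}\sum_i(h(X^i_t)-h(\bar X^i_t))$. By Itô's formula,
$$d\Delta_t=-r\Delta_t\,dt+\sqrt ND_t(h)\,dt+d(\text{martingale}),\qquad\Delta_0=0.$$
The expected bracket of the martingale tends to $0$, by (15). Hence $\sup_t|\Delta_t|\to0$ in probability.

Therefore $\sqrt N(\langle x^2,\eta\rangle,\langle x^6,\eta\rangle)$ has the same limit in $C([0,T];\mathbb R^2)$ as for independent particles. This limit is a centred Gaussian process $(G^{(2)},G^{(6)})$. For $r=2,6$,
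$$\operatorname{Cov}(G^{(r)}_t,G^{(2)}_0)=\operatorname{Cov}_{\mu_0}(P_{0,t}x^r,x^2)\ge c>0,$$
because $P_{0,t}x^r$ is strictly increasing in $x^2$.

Write the limit as a deterministic multiple of $G_0^{(2)}$ plus an independent continuous process. Taking $G_0^{(2)}$ very negative shows that both coordinates stay below $-1$ with positive probability. The portmanteau theorem gives (17).

### Step 5. (A1) holds for every $K$

First let $K<15$ and $t>0$. Choose $h\in C_c^\infty$ with $0\le h\le x^6$ and $\langle h,\mu_t\rangle\ge(K+15)/2$ for all $t$. Testing against $h$ shows that $\|\eta_t\|_*\ge c_K>0$ on $\{t\le\tau\}$. By (12), both (A1) and (A2) hold in this case, with $C_N$ constant.

Now let $K\ge15$ or $t=0$. Then $\Omega_N\subset\{t\le\tau\}$. Testing against $x^2$ and using (17) gives $y_N(t)\ge c/N$ for large $N$. By (16), $\sup_h\mathbb ED_t(h)^2\le C/N$. This proves (A1) for large $N$.

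For each of the finitely many remaining $N$, one of the first $N+1$ positive windows contains no particle. So $\|\eta_t\|_*\ge c(N)>0$ by (11), and (12) again suffices.

### Step 6. (A2) holds for every $K$

It remains to treat $K\ge15$ or $t=0$. It is enough to show that
$$\delta_N:=\sup_{t,\lambda,h}\frac{\sqrt N\,\mathbb E|Q_{t,\lambda}(h)|}{1+Ny_N(t)}\to0,$$
with $t$ restricted to this case. We can then take $c_N=\delta_NN^{-1/2}+N^{-1}$ and $C_N=\delta_NN^{1/2}+C$.

Suppose not. Note that $\langle f_0,\mu_t\rangle\to0$ as $t\to0$. By (16), there is a subsequence along which
$$Nm\to\kappa\in(0,\infty),\qquad t=t_N\to t_*>0,\qquad Ny_N(t)\text{ is bounded}.$$
We show that $\sqrt N\|\eta_t\|_*\to\infty$ in probability along it. Together with (17), this is a contradiction.

Let $\gamma(x)=xf_0(x)$ and $g_k(x)=x_k^2\,\gamma(x-e^{-t}x_k)$ for $1\le k<n$. Every signed sum $\sum\pm g_k$ has $\mathcal C^{2+\alpha}$-norm at most $C$. Hence $\sum_k|\ell(g_k)|\le C\|\ell\|_*$ for every linear functional $\ell$. By (7) and (13),
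$$\langle g_k,\eta_t\rangle=S_t(g_k)+\sqrt m\sum_{l=0}^{n-1}d_lJ_{kl}+O_{L^2}(N^{-2/3}),$$
where
$$J_{kl}=\int_0^te^{s-t}\,\mathbb E\big[f_l(\bar X_s)g_k'(\bar X_t)\big]\,ds .$$

If $l\ne k$, the product inside the expectation vanishes unless $\sup|U|\ge cx_{k\vee l}$. If $l=k$ and $\sup|U|<cx_k$, it equals $q_k^{-1}\mathbf 1_{X_0=x_k}\gamma'(U_t)$. Since $1/q_l\le e^{x_l}$ for $l\ge1$, Gaussian tails give
$$J_{kl}=\mathbf 1_{k=l}\,(1-e^{-t})\,\mathbb E\gamma'(U_t)+O\big(e^{-cx_{k\vee l}^2}\big).$$
The errors are summable over $(k,l)$. Gaussian integration by parts gives
$$\mathbb E\gamma'(U_t)=\mathbb E[U_t^2f_0(U_t)]/\mathbb EU_t^2\ge c>0 .$$
By Lemma 5, $\|S_t\|_*=O_{\mathbb P}(N^{-1/2})$. Summing over $k$, we obtain
$$\sqrt N\|\eta_t\|_*\ge c\sum_{1\le k<n}|d_k|-O_{\mathbb P}(1).$$

For large $N$, we have $|d_k|=n^{-3/4}$ whenever $x_{n+k}$ is initially empty and $-x_{n+k}$ carries at least $\kappa+1$ particles. These events are exchangeable in $k$. Any four of the counts converge jointly to independent Poisson$(\kappa)$ variables. By Chebyshev's inequality, the fraction of these events that occur tends in probability to a positive constant.

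Thus $\sum_k|d_k|\ge cn^{1/4}$ with probability tending to one. This is the required contradiction, so (A2) holds.

### Step 7. The conclusion fails

Take $\phi(t,x)=x$ and $N=\lceil1/m_j\rceil$, so that $Nm\to1$. By (7),
$$\langle x,\eta_t\rangle=S_t(x)+\int_0^te^{s-t}D_s(x)\,ds .$$
Here $S_t(x)=N^{-1}\sum_i\bar X^i_t$ is centred with variance $1/N$. By (16), $\Psi_T^N$ is therefore bounded in $L^2$.

The $d_k$ with $k\ge1$ are centred, while $\mathbb Ed_0\ge(1-m)^N\to e^{-1}$. So (13) gives
$$\liminf_{j\to\infty}\mathbb E\Psi^N_T\ge e^{-1}\int_0^T\!\!\int_0^te^{s-t}\langle f_0,\mu_s\rangle\,ds\,dt>0 .$$
An $L^2$-bounded sequence with this property cannot converge in law to a centred variable. This proves Theorem 2. ∎
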